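\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Gaussian periods and the $S$-unit equation]{Gaussian periods and the $S$-unit equation\\ over cyclotomic $\Z_\ell$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell$ be a prime and $\Q_{\infty,\ell}$ the cyclotomic $\Z_\ell$-extension of $\Q$. Over a number field, Siegel's theorem allows only finitely many solutions to the $S$-unit equation $\eps+\delta=1$. Siksek and Visser discovered that over $\Q_{\infty,\ell}$, for $\ell\in\{2,3,5,7\}$, there are infinitely many, with $S$ containing at most the prime above $\ell$. We give a short proof of their theorem, which needs neither computer-found identities nor the independence of cyclotomic units. The cases $\ell=5$ and $7$ both come from a single multiplication of alternating Gaussian periods. We also recover the application to elliptic curves with few bad primes, using complex conjugation in place of theorems of Serre, Kato and Faltings.
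\end{abstract}


\maketitle

\section{Introduction}

Let $\ell$ be a prime. For each $r\ge 0$, the field generated by the roots of unity of $\ell$-power order has exactly one real subfield of degree $\ell^r$, which we call $\Q_{r,\ell}$. The union $\Q_{\infty,\ell}$ of these layers is the cyclotomic $\Z_\ell$-extension of $\Q$, and every number field inside it is a layer. It has a single prime above $\ell$, denoted by $\upsilon_\ell$.

For rational points, $\Q_{\infty,\ell}$ is expected to behave like a number field. A conjecture of Mazur \cite{Mazur} predicts that the Mordell--Weil theorem holds over it, and a conjecture of Parshin and Zarhin \cite{ZP} predicts the same for Faltings' theorem on curves of genus at least $2$. For integral points the analogy breaks down. Siegel's theorem says that $\PP^1-\{0,1,\infty\}$ has finitely many $S$-integral points over a number field, or equivalently that $\eps+\delta=1$ has finitely many solutions in $S$-units. Our purpose is to give a simple proof of the following theorem of Siksek and Visser \cite[Theorem 1]{SV}.

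\begin{thm}[Siksek and Visser]\label{thm:Siegel}
Let $\ell\in\{2,3,5,7\}$. Take $S=\emptyset$ if $\ell=3$ and $S=\{\upsilon_\ell\}$ otherwise, and write $\OO_S$ for the ring of $S$-integers of $\Q_{\infty,\ell}$. Then the equation
\begin{equation}\label{eqn:unit}
	\eps+\delta=1,\qquad \eps,~\delta\in\OO_S^\times
\end{equation}
has infinitely many solutions; that is, $\PP^1-\{0,1,\infty\}$ has infinitely many $\OO_S$-points.
\end{thm}

We shall in fact write down, for every $r\ge 1$, a solution $(\eps_r,\delta_r)$ satisfying
\begin{equation}\label{eqn:gen}
	\Q(\eps_r)=\Q_{r,\ell}.
\end{equation}
These solutions are then pairwise distinct, and the theorem follows.

\subsection*{Remarks}
\begin{itemize}
\item The set $S$ cannot be made smaller: Freitas, Kraus and Siksek \cite{FKS1} show that there are no solutions in units when $\ell\ne 3$.
\item The proof in \cite{SV} uses a different identity for each of the four primes. The difficult cases are $\ell=5$, where the identity has four variables and comes from a computer search, and $\ell=7$, where it has three variables and degree $9$. For $\ell=2$, $5$, $7$, the solutions are told apart by means of a basis for the cyclotomic $S$-units. This rests on the theorem that the cyclotomic units have finite index in the unit group \cite[Chapter 8]{Washington}, and so on the non-vanishing of $L(1,\chi)$.
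\item For $\ell=5$ and $7$ we arrive at the same solutions as \cite{SV}, up to symmetry, but we start from sums of roots of unity instead of products. The sums are Gaussian periods, so they lie in $\Q_{\infty,\ell}$ by construction, and the relation between them comes from one short computation covering both primes. We get \eqref{eqn:gen} from the ramification of $\ell$. The related idea of separating solutions by an $\ell$-adic valuation occurs, for $\ell=3$, in \cite[Section 4]{SV}.
\item The closest later work known to us is a report of Li and Otgonbayar \cite{LO}. According to its abstract, on which we rely, it places the identities of \cite{SV} in a more general framework and explains why they are harder to construct for $\ell\ge 11$. We prove nothing about \eqref{eqn:unit} for those primes.
\end{itemize}

\bigskip

By a theorem of Shafarevich, a number field carries only finitely many elliptic curves with good reduction outside a given finite set of primes. Siksek and Visser use their solutions to show that this too fails over $\Q_{\infty,\ell}$, even if twists are identified \cite[Theorem 3]{SV}.

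\begin{thm}[Siksek and Visser]\label{thm:Shafarevich}
Let $\ell$ and $S$ be as in Theorem~\ref{thm:Siegel}. There are elliptic curves $E_1,E_2,\dotsc$ over $\Q_{\infty,\ell}$, with all their $2$-torsion rational and with good reduction at every prime not in $S$ and not above $2$, which represent infinitely many $\overline{\Q}$-isomorphism classes and infinitely many $\Q_{\infty,\ell}$-isogeny classes.
\end{thm}

Their proof of the isogeny statement appeals to Serre's open image theorem, to Kato's theorem on modular Jacobians over $\Q_{\infty,\ell}$, to Faltings' theorem, and to the theory of complex multiplication. Ours uses only that the layers are real and Galois over $\Q$. Combined with Shafarevich's theorem, the same argument gives the next result, which is proved in \cite[Theorem 4]{SV} for curves without potential complex multiplication.

\begin{thm}\label{thm:finite}
For any prime $\ell$, every $\Q_{\infty,\ell}$-isogeny class of elliptic curves consists of finitely many $\Q_{\infty,\ell}$-isomorphism classes.
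\end{thm}

\bigskip

Section~\ref{sec:units} contains the one standard lemma on roots of unity that we need. Theorem~\ref{thm:Siegel} is proved in Section~\ref{sec:23} for $\ell=2$, $3$, and in Section~\ref{sec:57} for $\ell=5$, $7$. Sections~\ref{sec:isog} and~\ref{sec:Legendre} concern elliptic curves, and prove Theorems~\ref{thm:finite} and~\ref{thm:Shafarevich} respectively. We do not revisit the results of \cite{SV} on $\eps+\delta=k$ with $k>1$, or on hyperelliptic curves.

\section{Units and $S$-units from roots of unity}\label{sec:units}

By a \textbf{unit} we mean a unit in the ring of all algebraic integers. For non-zero algebraic numbers $\alpha$, $\beta$, we write $\alpha\sim\beta$ if $\alpha/\beta$ is a unit. An element of $\Q_{\infty,\ell}$ is a $\{\upsilon_\ell\}$-unit precisely when it has valuation $0$ at all primes not above $\ell$, and this may be tested in any larger field. The following lemma is classical \cite[Chapters 1 and 2]{Washington}.

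\begin{lem}\label{lem:cyc}
Let $\xi$ be a root of unity of order $\ell^n$, where $n\ge 1$.
\begin{enumerate}[(a)]
\item If $\xi'$ also has order $\ell^n$, then $\xi'-1\sim\xi-1$.
\item $(\xi-1)^{(\ell-1)\ell^{n-1}}\sim\ell$.
\item If $\ell$ is odd, then $\xi+1$ is a unit. If $\ell=2$ and $n\ge 2$, then $\xi+1\sim\xi-1$.
\end{enumerate}
\end{lem}
\begin{proof}
Each of $\xi$, $\xi'$ is a power of the other, so each of $\xi-1$, $\xi'-1$ divides the other. This gives (a). The roots of unity of order $\ell^n$ are the zeros of $\sum_{i=0}^{\ell-1}X^{i\ell^{n-1}}$. Setting $X=1$ gives $\prod_{\xi'}(1-\xi')=\ell$, and so (b) follows from (a). For (c), apply (a) with $\xi'=\xi^2$ if $\ell$ is odd, and with $\xi'=-\xi$ if $\ell=2$.
\end{proof}

\section{The $S$-unit equation over $\Q_{\infty,2}$ and $\Q_{\infty,3}$}\label{sec:23}

For these two primes each layer is the full real subfield of a cyclotomic field, and its usual generator solves \eqref{eqn:unit}. Solutions of this kind are well known; see for example \cite{FKS2} and \cite[Section 3]{SV}.

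\subsection*{Proof of Theorem~\ref{thm:Siegel} for $\ell=2$ and $3$}
Let $r\ge 1$, and let $\zeta$ be a root of unity of order $2^{r+2}$ if $\ell=2$, and of order $3^{r+1}$ if $\ell=3$. Put
\[
	\eps_r=\zeta+\zeta^{-1}=\frac{\zeta^2+1}{\zeta},\qquad
	\delta_r=1-\eps_r=-\frac{\zeta^3+1}{\zeta(\zeta+1)}.
\]
The field $\Q(\eps_r)$ is real of degree $\ell^r$, so \eqref{eqn:gen} holds. If $\ell=3$, then none of $\zeta$, $\zeta^2$, $\zeta^3$ equals $1$, so $\eps_r$ and $\delta_r$ are units by Lemma~\ref{lem:cyc}(c). If $\ell=2$, then $\zeta$, $\zeta^2$, $\zeta^3$ have order at least $4$, so $\eps_r$ and $\delta_r$ are $\{\upsilon_2\}$-units by Lemma~\ref{lem:cyc}(b) and (c). \qed

\section{The $S$-unit equation over $\Q_{\infty,5}$ and $\Q_{\infty,7}$}\label{sec:57}

In this section $\ell=5$ or $7$. Fix $r\ge 1$ and a root of unity $\zeta$ of order $\ell^{r+1}$; the power $\zeta^t$ is defined for all $t\in\Z_\ell$. Let $a\in\Z_\ell^\times$ be an element of order $\ell-1$, obtained by Hensel lifting a primitive root modulo $\ell$. Then $a\pm1\in\Z_\ell^\times$. We have $a^2=-1$ if $\ell=5$, and $a^2=a-1$ if $\ell=7$, so
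\begin{equation}\label{eqn:powers}
	(a^0,a^1,\dotsc,a^{\ell-2})\;=\;
	\begin{cases}
		(1,\ a,\ -1,\ -a) & \text{if $\ell=5$},\\
		(1,\ a,\ a-1,\ -1,\ -a,\ 1-a) & \text{if $\ell=7$}.
	\end{cases}
\end{equation}
For $t\in\Z_\ell$, define the \textbf{Gaussian period} $P_t$ and the \textbf{alternating period} $G_t$ by
\[
	P_t=\sum_{k}\zeta^{ta^k},\qquad G_t=\sum_{k}(-1)^k\zeta^{ta^k}.
\]
Here and below, summation indices run over $\Z/(\ell-1)\Z$. Shifting the index shows that $P_{at}=P_t$. Thus $P_t$ is fixed by the automorphism $\zeta\mapsto\zeta^a$ of $\Q(\zeta)$, which has order $\ell-1$ and fixed field $\Q_{r,\ell}$. It follows that $\Q_{r,\ell}$ contains
\[
	U_t\;=\;\begin{cases} P_t & \text{if $\ell=5$},\\ P_t+2 & \text{if $\ell=7$}.\end{cases}
\]

\begin{lem}\label{lem:factor}
If $\zeta^t\ne 1$, then $U_t$ is a unit. If $t\in\Z_\ell^\times$, then $G_t\sim(\zeta-1)^{(\ell-1)/2}$.
\end{lem}
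\begin{proof}
Write $\xi=\zeta^t$. Multiplying out the brackets and comparing with \eqref{eqn:powers}, we have, for $\ell=5$,
\[
	U_t=\xi^{-1}(\xi^{1+a}+1)(\xi^{1-a}+1),\qquad
	G_t=\xi^{-1}(\xi^{1+a}-1)(\xi^{1-a}-1),
\]
and, for $\ell=7$,
\[
	U_t=(\xi+1)(\xi^{a-1}+1)(\xi^{-a}+1),\qquad
	G_t=(\xi-1)(\xi^{a-1}-1)(\xi^{-a}-1).
\]
All the exponents lie in $\Z_\ell^\times$, so all these powers of $\xi$ have the same order as $\xi$. Now apply Lemma~\ref{lem:cyc}(c) to $U_t$ and Lemma~\ref{lem:cyc}(a) to $G_t$.
\end{proof}

\begin{lem}\label{lem:product}
$G_1G_{1+a}=U_{2+a}-U_{1+2a}$.
\end{lem}
\begin{proof}
Indexing the terms of $G_1$ by $j+k$ and those of $G_{1+a}$ by $j$, we obtain
\[
	G_1G_{1+a}\;=\;\sum_k\sum_j(-1)^k\zeta^{(a^k+1+a)a^j}\;=\;\sum_k(-1)^kP_{a^k+1+a}.
\]
By \eqref{eqn:powers}, the last sum is
\[
	\begin{cases}
		P_{2+a}-P_{1+2a}+P_a-P_1 & \text{if $\ell=5$},\\
		P_{2+a}-P_{1+2a}+P_{2a}-P_a+P_1-P_2 & \text{if $\ell=7$}.
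	\end{cases}
\]
Since $P_a=P_1$ and $P_{2a}=P_2$, both expressions equal $P_{2+a}-P_{1+2a}$, which is $U_{2+a}-U_{1+2a}$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:Siegel} for $\ell=5$ and $7$}
For both primes,
\[
	(2+a)(1+2a)\;=\;5a+2(a^2+1)\;=\;\ell a.
\]
Hence neither $2+a$ nor $1+2a$ is divisible by $\ell^2$. As $r\ge 1$, neither $\zeta^{2+a}$ nor $\zeta^{1+2a}$ equals $1$. By Lemma~\ref{lem:factor}, $U_{2+a}$ and $U_{1+2a}$ are units of $\Q_{r,\ell}$, and therefore so is
\[
	\delta_r=\frac{U_{1+2a}}{U_{2+a}}.
\]
Let $\eps_r=1-\delta_r\in\Q_{r,\ell}$. Lemmas~\ref{lem:product} and~\ref{lem:factor} give
\[
	\eps_r\;=\;\frac{G_1G_{1+a}}{U_{2+a}}\;\sim\;(\zeta-1)^{\ell-1},
\]
and so $\eps_r^{\ell^r}\sim\ell$ by Lemma~\ref{lem:cyc}(b). Thus $\eps_r$ is a $\{\upsilon_\ell\}$-unit, and $(\eps_r,\delta_r)$ solves \eqref{eqn:unit}. Moreover, $\ell$ has ramification index at least $\ell^r$ in $\Q(\eps_r)$. This subfield of $\Q_{r,\ell}$ therefore has degree at least $\ell^r$, which gives \eqref{eqn:gen} and completes the proof of Theorem~\ref{thm:Siegel}. \qed

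\subsection*{Remarks}
The following comments on the origin of the formulae are not needed for the proof.
\begin{itemize}
\item The multiplication in Lemma~\ref{lem:product} follows Gauss's rule for the product of two periods \cite[Art.~345]{Gauss}. If one allows $r=0$, then $G_1$ is the quadratic Gauss sum and the lemma becomes $G_1^2=\pm\ell$. The factorizations in Lemma~\ref{lem:factor} are the sum-to-product formulae of trigonometry. For short periods see \cite{LL}, and for units arising from periods see \cite{Lehmer}.
\item Regard $\Z[a]$ as the square or hexagonal lattice in the plane. Once $G_1$ and $G_{1+a}$ are factored, Lemma~\ref{lem:product} is a specialization of Weyl's denominator formula \cite[Section 24]{Humphreys} for the root system $B_2$ or $G_2$, with Weyl vector $2+a$. The rotations in the Weyl group contribute $P_{2+a}$, and the reflections contribute $-P_{1+2a}$.
\item To compare with \cite{SV} for $\ell=5$, take $a\equiv 2\pmod 5$ and replace $\zeta$ by $\zeta^{1-a}$. Then $U_{1+2a}$, $U_{2+a}$ become the values of the polynomials $F$, $G$ used in \cite[Section 5]{SV}. For $\ell=7$, take $a\equiv 3\pmod 7$ and replace $\zeta$ by $\zeta^{2+2a}$. They then become the values of $F'$, $H'$ used in \cite[Section 6]{SV}.
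\end{itemize}

\section{Isogenies of elliptic curves over $\Q_{\infty,\ell}$}\label{sec:isog}

Here $\ell$ is any prime. We show that each isogeny class over $\Q_{\infty,\ell}$ comes from a single layer, and deduce Theorem~\ref{thm:finite}. For related work on fields of definition of isogenies see \cite{Genao}, and for isogenies over fields with a real embedding see \cite{BGN}. We claim no novelty for our first lemma.

\begin{lem}\label{lem:real}
Let $E$ be an elliptic curve over $\R$ and let $q$ be a prime power. At most four cyclic subgroups of $E(\C)$ of order $q$ are stable under complex conjugation.
\end{lem}
\begin{proof}
The period lattice $\Lambda$ of a real Weierstrass model is stable under conjugation, and the isomorphism $E(\C)\cong\C/\Lambda$ respects conjugation. Such a lattice is rectangular or rhombic: it has a basis $\omega_1$, $\omega_2$ for which $(\overline{\omega}_1,\overline{\omega}_2)$ is $(\omega_1,-\omega_2)$ or $(\omega_2,\omega_1)$. Hence conjugation acts on $E[q]\cong(\Z/q\Z)^2$ by
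\[
	(x,y)\mapsto(x,-y)\qquad\text{or}\qquad(x,y)\mapsto(y,x).
\]
As $q$ is a prime power, a cyclic subgroup of order $q$ has a generator of the form $(1,z)$ or $(z,1)$. For the first action, stability forces $2z=0$, which leaves at most two subgroups of each form. For the second action, a stable subgroup contains both $(1,z)$ and $(z,1)$. It is therefore generated by $(1,z)$, and $z^2=1$. This equation has at most four solutions modulo a prime power.
\end{proof}

\begin{lem}\label{lem:descend}
Let $E$ be an elliptic curve over $\Q_{m,\ell}$, and let $E'/\Q_{\infty,\ell}$ be isogenous to $E$ over $\Q_{\infty,\ell}$. Then $E'$ is $\Q_{\infty,\ell}$-isomorphic to $E/C$ for some finite subgroup $C$ defined over $\Q_{m+2,\ell}$. In particular, $j(E')\in\Q_{m+2,\ell}$.
\end{lem}
\begin{proof}
Let $C$ be the kernel of a $\Q_{\infty,\ell}$-isogeny $E\to E'$ of least degree, so that $E'\cong E/C$ over $\Q_{\infty,\ell}$. The group $C$ is cyclic, since otherwise it would contain $E[p]$ for some prime $p$, and we could divide the isogeny by $p$.

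Let $D$ be a primary component of $C$. Its field of definition over $\Q_{m,\ell}$ is a number field inside $\Q_{\infty,\ell}$, so it is $\Q_{s,\ell}$ for some $s\ge m$. Thus $D$ has exactly $\ell^{s-m}$ Galois conjugates over $\Q_{m,\ell}$. These are cyclic subgroups of $E$ of the same prime power order. Since $\Q_{s,\ell}$ is Galois over $\Q$, they are all defined over this real field, and so are stable under complex conjugation. Lemma~\ref{lem:real} gives $\ell^{s-m}\le 4$, whence $s\le m+2$. As this holds for every $D$, the subgroup $C$ is defined over $\Q_{m+2,\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We use the following consequence of Shafarevich's theorem \cite[Corollary IX.6.2]{Silverman}: if $K$ is a number field, then only finitely many $K$-isomorphism classes of elliptic curves are $K$-isogenous to a given elliptic curve over $K$. Any $E/\Q_{\infty,\ell}$ has a model over some $\Q_{m,\ell}$. By Lemma~\ref{lem:descend}, every curve in its $\Q_{\infty,\ell}$-isogeny class has a model over $K=\Q_{m+2,\ell}$ which is $K$-isogenous to $E$. The theorem follows.
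\end{proof}

\section{From $S$-units to Legendre curves}\label{sec:Legendre}

It remains to prove Theorem~\ref{thm:Shafarevich}. As in \cite[Section 8]{SV}, we attach a Legendre curve to each solution of \eqref{eqn:unit}.

\subsection*{Proof of Theorem~\ref{thm:Shafarevich}}
For $r\ge 1$, let $(\eps_r,\delta_r)$ be the solution constructed in Section~\ref{sec:23} or~\ref{sec:57}, and let
\[
	E_r\;:\;Y^2=X(X-1)(X-\eps_r).
\]
The $2$-torsion of $E_r$ is rational over $\Q_{r,\ell}$. The model is $S$-integral with discriminant $16\eps_r^2\delta_r^2$, so it has good reduction at every prime not in $S$ and not above $2$. The formula for the $j$-invariant shows that $\eps_r$ is a root of the sextic
\[
	256(T^2-T+1)^3-j(E_r)\,T^2(1-T)^2.
\]
By \eqref{eqn:gen}, the degree of $j(E_r)$ over $\Q$ is at least $\ell^r/6$, and so tends to infinity with $r$. This degree is constant on a $\overline{\Q}$-isomorphism class, and by Lemma~\ref{lem:descend} it is bounded on a $\Q_{\infty,\ell}$-isogeny class. Hence a class of either kind contains $E_r$ for only finitely many $r$. \qed

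\end{document}
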